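\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\begin{document}

\title{Wealth Dynamics on Sparse Heterogeneous Networks:\\ Zipf's Law and Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tail of the stationary wealth distribution of the Bouchaud--M\'ezard model on large sparse random graphs, with or without an added periphery of single-link agents. Simulations have suggested a Pareto exponent that varies continuously with the noise. We prove instead that there is a sharp condensation threshold, and that everywhere below it the fraction of agents with wealth above $x$ is $x^{-1}\exp[-\Theta((\log x)^{1/3})]$. The exponent is thus exactly one, whatever the noise, the mean degree and the size of the periphery. At weak noise the body of the distribution is a mixture of log-normal laws. Above the threshold a vanishing fraction of the agents owns almost everything, yet no single agent holds a finite share. Both the tail and this last property are caused by rare regions of atypical link density.
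\end{abstract}

\section{Introduction}

A large random network contains small regions whose link density is far from the average. Although they hardly affect its global statistics, such regions can dominate a dynamical process running on the network, as is known for epidemic spreading \cite{munoz}. Here we examine their role in the wealth exchange model of Bouchaud and M\'ezard \cite{bm}.

On a complete graph this model has a cumulative wealth distribution $\rho_>(x)\sim x^{-\beta}$, where $\beta$ can take any value above one. Empirical exponents are of order one. Simulating random graphs, Bouchaud and M\'ezard found an exponent that decreases with the noise and crosses one at a condensation transition. Garlaschelli and Loffredo \cite{gl} then showed numerically that heterogeneous link density produces a mixed distribution, with a log-normal body and a power-law tail. Their main example was the \emph{octopus} network, a random graph carrying single-link tentacles. Later work has examined the limits of mean-field theory \cite{medo}, developed approximations that treat neighbours as independent \cite{ichinomiya}, and refined the measurement of effective exponents \cite{hur}. To our knowledge the true tail on these networks has remained unknown.

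The closest rigorous results concern directed polymers, to which the model is equivalent \cite{bm}. On $\mathbb Z^d$ the weak disorder partition function has a power-law tail with exponent at least $1+2/d$ \cite{jl}. Cosco, Seroussi and Zeitouni \cite{csz} showed that long chains of degree-two vertices make its second moment infinite, and that weak disorder nevertheless occurs on a class of Galton--Watson trees. Nitzschner \cite{nitzschner} used such chains to exclude weak disorder on percolation clusters. They also cause the decay $\exp[-\Theta(t^{1/3})]$ of the averaged return probability on Galton--Watson trees \cite{piau,hmt}. We take from these works the idea that chains are the relevant rare regions.

In the present paper we prove that on sparse octopus networks, including ordinary random graphs, $\beta=1$ (Zipf's law) at every noise below the condensation threshold. We also find the exact order of the correction to this law. The results concern the stationary state of the finite network, that is, time is sent to infinity before the number of agents.

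\section{The Bouchaud--M\'ezard model}

On a connected graph with $N$ vertices, wealth evolves by the Stratonovich equations $\dot w_i=\eta_iw_i+J\sum_{j\sim i}(w_j-w_i)$. The $\eta_i$ are independent white noises with mean $m$ and variance $2\sigma^2$. The coupling per link $J$ (written $J/N$ in \cite{gl}) is kept fixed as $N$ grows, as in the sparse models of \cite{bm,hur}. Removing the factor $e^{(m+\sigma^2)t}$ and rescaling time gives the It\^o equations
\begin{equation}\label{model}
dw_i=\sum_{j\sim i}(w_j-w_i)\,dt+\sqrt\gamma\,w_i\,dB_i,\qquad \gamma=2\sigma^2/J .
\end{equation}
Write $\av f=N^{-1}\sum_if_i$, and let $x_i=w_i/\av w$ be the relative wealth. The propagators of (\ref{model}) over successive unit times are i.i.d.\ strictly positive matrices. Hence $x(t)$ converges in law to a unique stationary state \cite{hennion}, which we denote by $x$. The order parameter used in \cite{bm} is the inverse participation ratio $Y=E\sum_i(x_i/N)^2$.

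Fix $z>1$ and $q\ge0$. Take a random graph with $M$ vertices and connection probability $z/M$, and attach $\lfloor qM\rfloor$ new vertices, each by one link to an independently and uniformly chosen old vertex. Let $G$ be the largest component of this octopus network and $N$ its size. For $q=0$ it is the giant component of the Erd\H os--R\'enyi graph.

\begin{theorem}
There is $\gamma_c=\gamma_c(z,q)\in(0,\infty)$ for which the following hold. Limits $M\to\infty$ are in probability.
\begin{enumerate}
\item[(i)] If $0<\gamma<\gamma_c$, the empirical distribution $N^{-1}\sum_i\delta_{x_i}$ converges weakly to a deterministic law $\rho$ of mean one. There are $0<c<C<\infty$ such that, for all large $x$,
\begin{equation}\label{zipf}
\frac1x\,e^{-C(\log x)^{1/3}}\le\rho_>(x)\le\frac1x\,e^{-c(\log x)^{1/3}} .
\end{equation}
\item[(ii)] As $\gamma\to0$, the law of $\gamma^{-1/2}\log x$ under $\rho$ converges to a mixture of centred Gaussians of variance $R/2$. Here $R$ is the electrical resistance from the root to infinity in the local limit of $G$.
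\item[(iii)] If $\gamma>\gamma_c$, the empirical distribution converges to $\delta_0$. Thus $o(N)$ agents own a fraction $1-o(1)$ of the wealth.
\item[(iv)] For every $\gamma>0$ we have $Y\to0$. Thus the share of the richest agent always vanishes.
\end{enumerate}
\end{theorem}

The proof uses the polymer representation. Let $X$ be the random walk that crosses each link at rate one, and $P_t$ its symmetric transition matrix. The solution of (\ref{model}) is $w_k(t)=\sum_iw_i(0)Z_t(i,k)$, where
\[
Z_t(i,k)=\mathbf E_i\Big[\exp\Big(\sqrt\gamma\int_0^tdB_{X_s}(s)-\frac{\gamma t}2\Big);\,X_t=k\Big].
\]
We write $\mathbf E$ for averages over the walk and $E$ for averages over the noise. Let $Z_{s,t}$ be the same matrix for the interval $[s,t]$. Then $Z_t=Z_sZ_{s,t}$ with independent factors, and $EZ_t=P_t$. By time reversal, $Z_t$ has the same law as its transpose. The partition function $W_t(i)=\sum_kZ_t(i,k)$ is a positive martingale of mean one.

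If $V$ is the integral of the exponential weight above against any finite measure on paths of duration $t$, then
\begin{equation}\label{basic}
EV^2\le e^{\gamma t}(EV)^2,\quad E\log V\ge\log EV-\frac{\gamma t}2,\quad \mathrm{Var}\log V\le\gamma t .
\end{equation}
Indeed, the product of the weights of two paths that coincide for a total time $I\le t$ has mean $e^{\gamma I}$. The other two bounds are Jensen's inequality and the Gaussian Poincar\'e inequality. Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $N$, which is taken large.

\section{Random graphs and octopus networks}

We need one local and one global property of $G$. Let $\T'$ be a Poisson($z$) Galton--Watson tree conditioned to be infinite, with independent Poisson($q$) numbers of extra leaves attached to its vertices. With probability $1/(1+q)$ let $\T=\T'$. Otherwise obtain $\T$ by adding one more leaf at the root and moving the root to that leaf. By the standard local convergence of the giant component \cite[Ch.~2]{hofstad}, and because the numbers of tentacles are asymptotically independent Poisson variables, the empirical law of the balls of any fixed radius in $G$ converges in probability to the law of the ball around the root $o$ of $\T$. The degrees $d_i$ satisfy $\av{d^2}\le C$ with high probability.

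The global property is that $G$ consists of a well connected backbone with small decorations. Let $\D(f)=\sum_{\text{links }ij}(f_i-f_j)^2$.

\begin{lemma}\label{cells}
There are constants $\alpha>0$ and $C_0\ge1$ such that, with high probability, $G$ splits into connected cells, each containing exactly one vertex of a set $K$, with the following properties. If $v_i$ is the size of the cell of $i$ and $f_K$ is the mean of $f$ on $K$, then $\av{e^{\alpha v}}\le C$, $|K|\ge cN$, and
\begin{equation}\label{poincare}
\sum_i v_i^{-2}(f_i-f_K)^2\le C_0\,\D(f)\qquad\text{for all }f .
\end{equation}
\end{lemma}

\begin{proof}
Benjamini, Kozma and Wormald \cite[Thm.~4.2]{bkw} proved that, for some $a>0$ and with high probability, the giant component contains a subgraph $K$ with three properties. Its Cheeger constant is at least $a$. The number of components of its complement that meet at least $n$ links is at most $CMe^{-an}$, for all $n$. Each vertex of $K$ is adjacent to at most $1/a$ of these components.

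Assign each component to one adjacent vertex of $K$. The resulting cell sizes $v$ satisfy $\sum_{\rm cells}e^{a^2v/2}\le CM$. Now add each tentacle to the cell it touches. A cell of size $v$ then has a size $v'$ with $Ee^{\lambda v'}\le\exp[v(\lambda+q(e^\lambda-1))]$. Multinomial counts are negatively associated, so for small $\lambda$ the sum $\sum_{\rm cells}e^{\lambda v'}$ has mean and variance $O(M)$. Chebyshev's inequality gives $\av{e^{\alpha v}}\le C$ for the final cells, with $\alpha=\lambda/2$. Then $|K|=N\av{1/v}\ge cN$.

By Cheeger's inequality, $\sum_{k\in K}(f_k-f_K)^2\le C\D(f)$. If $i$ lies in the cell of $k\in K$, a path inside the cell gives $(f_i-f_K)^2\le2v_i\D_{\rm cell}(f)+2(f_k-f_K)^2$. Dividing by $v_i^2$ and summing proves (\ref{poincare}).
\end{proof}

By passing to subsequences, it suffices to prove the theorem for a deterministic sequence of graphs with these local and global properties. We fix such a sequence. Since $\max v_i\le C\log N$, (\ref{poincare}) gives a spectral gap of at least $c/\log^2N$, and so
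\begin{equation}\label{mix}
|NP_t(i,k)-1|\le1/N\qquad\text{for }t\ge t_0:=\log^4N .
\end{equation}

We write $\EE$ for the average over both $\T$ and the noise, and $W_\infty=\lim_tW_t(o)$. Quantities at fixed times pass from $G$ to $\T$. Indeed, discarding the paths that reach distance $n$ changes $W_t$ in $L^1$ by the probability of those paths. On $\T$ the mean of this probability is at most $(Ct)^n/n!$. Together with (\ref{basic}), this gives $\av{Eg(W_r,W_t)}\to\EE g(W_r,W_t)$ for every continuous $g$ of subquadratic growth. Disjoint balls carry independent noises, so the empirical law of the $W_t(i)$ also converges in probability to the law of $W_t(o)$.

The exponent $1/3$ enters through the next lemma.

\begin{lemma}\label{walk}
(a) For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $|A|\le\varepsilon'N$, $\tau\ge1$ and $X_0$ is uniform, then the probability that more than $\varepsilon n$ of the points $X_0,X_\tau,\dots,X_{(n-1)\tau}$ lie in $A$ is at most $Ce^{-cn^{1/3}}$.

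(b) There is $\delta>0$ such that, for each $\kappa\in(0,1]$ and all integers $n\le\log N$,
\[
\frac1N\sum_{i,k}\min\big\{P_n(i,k),\,e^{\kappa\delta n}P_n(i,k)^{1+\kappa}\big\}\le Ce^{-cn^{1/3}} .
\]
\end{lemma}

\begin{proof}
Let $L\ge1$, $D\subset\{v\le L\}$, $\theta=1/(4C_0L^2)$ and $\Gamma=e^{\theta1_D}P_\tau$. For $g\ge0$ and $f=P_\tau g$, (\ref{poincare}) gives
\[
\|\Gamma g\|_2^2\le\|f\|_2^2+4\theta\sum_{i\in D}f_i^2\le\|f\|_2^2+2\D(f)+8\theta|D|f_K^2 .
\]
Since $e^{-2\tau\lambda}(1+2\lambda)\le1$ for $\lambda\ge0$, the first two terms add up to at most $\|g\|_2^2$. Also $f_K\le\|g\|_1/|K|$. Hence
\begin{equation}\label{step}
\|\Gamma g\|_2^2\le\|g\|_2^2+C_1\theta|D|\,\|g\|_1^2/N^2 .
\end{equation}

(a) Take $\varepsilon'=\varepsilon/(2C_1)$ and $D=A\cap\{v\le L\}$, and let $n_D$ count the points in $D$. By (\ref{step}) and $\|g\|_1^2\le N\|g\|_2^2$, we have $\mathbf Ee^{\theta n_D}=\av{\Gamma^n1}\le e^{\theta\varepsilon n/2}$. The probability in question is therefore at most $e^{-\theta\varepsilon n/2}+Cne^{-\alpha L}$. Choose $L=n^{1/3}$.

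(b) Fix $L$ so large that (a) applies to $A=\{v>L\}$ with $\varepsilon=1/2$. Take $D=A^c$ and $\tau=1$. Since $\|\Gamma^l\delta_k\|_1\le e^{\theta l}$, (\ref{step}) gives $\|\Gamma^n\delta_k\|_2^2\le1+C_1ne^{2\theta n}/N\le C$. Split $P_n=P'+P''$, where $P'$ comes from the paths with $n_D\ge n/2$. Then $P'\le Ce^{-\theta n/2}$ entrywise, and $N^{-1}\sum P''\le Ce^{-cn^{1/3}}$ by (a). Each minimum is at most $2P''+e^{\kappa\delta n}(2P')^{1+\kappa}$, so $\delta=\theta/4$ works.
\end{proof}

With $\kappa=1$, part (b) gives $\EE P_{2n}(o,o)\le Ce^{-cn^{1/3}}$, in agreement with \cite{hmt}. In particular $\T$ is transient, and its resistance $R=\int_0^\infty P_t(o,o)\,dt$ is finite.

\section{Chains and stars}

Two kinds of small subgraphs will matter. We begin with chains, where the noise always prevails over exchange. Let $W^L_t$ be the partition function on $\mathbb Z$, started at $0$ and restricted to paths that stay in $(-L,L)$. It is a continuous supermartingale.

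\begin{lemma}\label{chain}
For every $\gamma>0$, if $y$ is large and $\frac12\log y\le L^3\le2\log y$, then $W^L$ reaches $y$ with probability at least $e^{-CL}/y$.
\end{lemma}

\begin{proof}
We first show that $EW_t^{1/2}\le Ce^{-ct}$ on $\mathbb Z$, by the fractional moment method of \cite{cv,lacoin}. By subadditivity of the square root, $EW_{n\tau}^{1/2}\le(\sum_kEZ_\tau(0,k)^{1/2})^n$. It suffices to show that this sum vanishes as $\tau\to\infty$.

Let $\Lambda$ be the set of sites with $|k|\le\tau^{2/3}$. By Jensen's and the Cauchy--Schwarz inequalities, the paths that leave $\Lambda$ contribute at most $C\,\mathbf E[1+X_\tau^2;\text{exit}]^{1/2}$, which vanishes. The other paths, of total weight $V$, contribute at most $|\Lambda|^{1/2}EV^{1/2}$. With $\xi=\sum_{k\in\Lambda}B_k(\tau)$ and $h=\sqrt\gamma/(2|\Lambda|)$,
\[
(EV^{1/2})^2\le Ee^{h\xi}\,E[Ve^{-h\xi}]\le e^{h^2|\Lambda|\tau-h\sqrt\gamma\tau}=e^{-\gamma\tau/(4|\Lambda|)} .
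\]
So this contribution vanishes too.

The test function $\cos(\pi k/2L)$ gives $EW^L_t\ge e^{-\pi^2t/(4L^2)}$. If $\zeta$ is the hitting time of $y$, optional stopping yields
\[
yP(\zeta\le t)\ge E[W^L_t;W^L_t\ge y]\ge e^{-\pi^2t/(4L^2)}-\sqrt y\,EW_t^{1/2} .
\]
Take $t=C'\log y$ with $C'$ so large that the last term is at most $1/y$. The first term is then at least $e^{-CL}\gg1/y$.
\end{proof}

Stars have the opposite effect, since they pool the risk of many agents. To see what this implies for $Y$, start (\ref{model}) from $w(0)=x$. It\^o's formula gives
\[
d\log\av w=\sqrt\gamma\sum_i\frac{x_i}N\,dB_i-\frac\gamma2\sum_i\Big(\frac{x_i}N\Big)^2dt .
\]
Using $E\av{w(t)}=1$, we obtain
\begin{equation}\label{total}
E\log\av{w(t)}=-\frac{\gamma tY}2,\qquad E|\av{w(t)}-1|\le2E|\log\av{w(t)}|\le2\sqrt{\gamma tY}+\gamma tY .
\end{equation}
For a set $S$ of vertices put $Z^S_t=|S|^{-1}\sum_{l,l'\in S}Z_t(l,l')$. Two independent walks started uniformly on $S$ coincide at any given time with probability at most $1/|S|$. Therefore
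\begin{equation}\label{var}
\mathrm{Var}\,Z^S_t\le\gamma te^{\gamma t}/|S| .
\end{equation}

\begin{lemma}\label{growth}
Let $r,t\ge1$. If $|S|P_r\ge\kappa>0$ on $S\times S$ and $P(Z^S_t\ge\frac12)\ge\frac12$, then $Y\le C(r+\sqrt t)/t$, where $C$ depends only on $\gamma$ and $\kappa$.
\end{lemma}

\begin{proof}
By (\ref{basic}) and Chebyshev's inequality, $E\log Z^S_t\ge-\log2-\sqrt{2\gamma t}$. Put $T=t+2r$. For $j,k\in S$ we have
\[
Z_T(j,k)\ge\sum_{l,l'\in S}Z_r(j,l)\,Z_{r,r+t}(l,l')\,Z_{r+t,T}(l',k).
\]
Apply Jensen's inequality with weights proportional to the middle factor, which is independent of the other two. With (\ref{basic}) this gives
\[
E\log\big(|S|Z_T(j,k)\big)\ge E\log Z^S_t+2\log\kappa-\gamma r\ge-C(r+\sqrt t).
\]
By Jensen's inequality again, $|S|^{-1}\sum_{k\in S}E\log w_k$ decreases by at most $C(r+\sqrt t)$ in each period $T$. This quantity is finite at positive times by (\ref{basic}), and it is at most $\log N+E\log\av w$. Comparing with (\ref{total}) over many periods proves the lemma.
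\end{proof}

\begin{proof}[Proof of (iv)]
Fix $n$. By local convergence, $G$ eventually contains a hub adjacent to a set $S$ of $n$ leaves and to exactly one other vertex. Paths with two jumps give $nP_1\ge\kappa$ on $S\times S$, with an absolute constant $\kappa$. A walk started uniformly on $S$ is at the hub with probability at most $1/n$ at every time, so $EZ^S_t\ge1-(1+t)/n$. For any $t\ge1$, (\ref{var}) shows that Lemma~\ref{growth} applies once $n$ is large. Hence $\limsup Y\le C/\sqrt t$ for every $t$.
\end{proof}

\section{The infinite network}

Define $\gamma_c=\sup\{\gamma:\EE W_\infty=1\}$. In this section we study the law of $W_\infty$, and in the next we identify it with $\rho$.

The key quantity measures how much of the wealth originating from one agent is still held in large lumps at time $t$. Let $\psi(y)=y^2/(1+y)$. This function is convex, with $\psi'\le1$ and $\psi(y)\le\min(y,y^2)$. Put
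\[
b_t(k)=\sum_iE\psi(Z_t(i,k))=\sum_iE\psi(Z_t(k,i))\le1,\qquad\bar b_t=\av{b_t}.
\]

\begin{lemma}\label{decay}
If $\gamma\le\delta$ or $\gamma<\gamma_c$, then $\bar b_t\le Ce^{-ct^{1/3}}$ for $t\le\log N$. The constants are uniform over $\gamma\le\delta$.
\end{lemma}

\begin{proof}
In It\^o's formula for $\bar b_t$ the exchange term is nonpositive by convexity, and $y^2\psi''\le2\psi$. Hence $d\bar b_t/dt\le\gamma\bar b_t$, and it suffices to consider multiples of a fixed integer $\tau$. If $\gamma\le\delta$, then $E\psi(Z_t)\le\min(P_t,e^{\delta t}P_t^2)$ entrywise by (\ref{basic}), and Lemma~\ref{walk}(b) applies.

Otherwise choose $\gamma'>\gamma$ with $\EE W'_\infty=1$, where a prime on $W$ or $Z$ refers to the noise $\gamma'$. Put $r=\gamma/\gamma'$, $\kappa=(1-r)/(1+r)$ and $\varepsilon=\kappa\delta$. We first show that, for a suitable $\tau$ and all $t=n\tau$,
\begin{equation}\label{large}
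\av{E[W'_t;W'_t>e^{\varepsilon t}]}\le Ce^{-cn^{1/3}} .
\end{equation}

By (\ref{basic}) and H\"older's inequality, $E(W'_\tau)^{1+s/\tau}\le e^{\gamma's}$ for $0\le s\le\tau$. Thus $\mu(j)=EW'_\tau(j)^{1+1/\tau}$ lies in $[1,e^{\gamma'}]$. On the tree, for $H\ge1$ and $\tau\ge2$, the Cauchy--Schwarz inequality gives
\[
\EE(W'_\tau)^{1+1/\tau}\le H^{1/\tau}+e^{\gamma'}\,\EE[W'_\tau;W'_\tau>H]^{1/2}.
\]
Since $W'$ is uniformly integrable, the left side tends to one as $\tau\to\infty$. By local convergence and Markov's inequality applied to $\mu-1$, we can fix $\tau$ so that $A=\{\mu>e^{\varepsilon/8}\}$ is small enough for Lemma~\ref{walk}(a), with $\varepsilon/(8\gamma')$ in place of $\varepsilon$.

We now use the size-biased measure, as in \cite{birkner}. Let $Q$ be the joint law of the noise and of vertices $j_0,\dots,j_n$ with density $N^{-1}\prod_{l=1}^nZ'_{(l-1)\tau,l\tau}(j_{l-1},j_l)$. Under $Q$ the $j_l$ have the law of the stationary walk at times $l\tau$, and the left side of (\ref{large}) equals $Q(W'_t(j_0)>e^{\varepsilon t})$. Put $V_l=\sum_kZ'_{(l-1)\tau,l\tau}(j_{l-1},k)$. Then
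\[
E_Q\frac{W'_t(j_0)}{\prod_lV_l}=1,\qquad E_Q\prod_l\frac{V_l^{1/\tau}}{\mu(j_{l-1})}=1 .
\]
The first identity follows by summing over $j_n,\dots,j_1$ at fixed noise. The second follows by averaging first over the independent time blocks.

By Markov's inequality and Lemma~\ref{walk}(a), outside an event of $Q$-probability $Ce^{-cn^{1/3}}$ we have
\[
W'_t(j_0)\le e^{\varepsilon t/2}\prod_lV_l,\qquad\prod_lV_l^{1/\tau}\le e^{\varepsilon n/4}\prod_l\mu(j_{l-1}),\qquad\prod_l\mu(j_{l-1})\le e^{\varepsilon n/4}.
\]
Together these give $W'_t(j_0)\le e^{\varepsilon t}$, which proves (\ref{large}).

To pass from $\gamma'$ to $\gamma$ we use hypercontractivity, a device employed for moments in \cite{le}. Drive the primed model by $\sqrt rB+\sqrt{1-r}\tilde B$, with $\tilde B$ an independent copy of $B$. Then $Z_t=E[Z'_t\mid B]$. Nelson's inequality \cite{nelson} states that $\|E[F\mid B]\|_2\le\|F\|_{1+r}$ for every function $F$ of the primed noise. Taking $F=Z'_t(i,k)1\{W'_t(i)\le e^{\varepsilon t}\}$, we obtain
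\[
\|E[F\mid B]\|_2^2\le\big(e^{r\varepsilon t}P_t(i,k)\big)^{2/(1+r)}\le e^{\varepsilon t}P_t(i,k)^{1+\kappa}.
\]
Since $\psi'\le1$, it follows that
\[
E\psi(Z_t(i,k))\le\min\{P_t(i,k),e^{\varepsilon t}P_t(i,k)^{1+\kappa}\}+E[Z'_t(i,k);W'_t(i)>e^{\varepsilon t}].
\]
Sum over $k$, average over $i$, and apply Lemma~\ref{walk}(b) and (\ref{large}).
\end{proof}

No moment of order above one will be finite, so we measure fluctuations with the function $\Phi_u(y)=(u+y)\log(1+y/u)-y$. It satisfies
\[
\Phi_u''(y)=\frac1{u+y},\qquad c\,(y-u/2)_+\le\Phi_u(y)\le\frac{y^2}{2u}.
\]

\begin{lemma}\label{mart}
Let $0\le f\le u$ be a function on $G$, and put $U_s=Z_sP_{t-s}f$. For $0\le r\le t$,
\[
\frac{\av{E|U_t-U_r|}^2}{6u}\le\av{E\Phi_u(U_t)-E\Phi_u(U_r)}\le\frac\gamma2\int_r^t\av{b_s\,P_{t-s}f}\,ds .
\]
\end{lemma}

\begin{proof}
With $g=P_{t-s}f\le u$, the process $U_s(i)$ is a martingale whose quadratic variation grows at rate $\gamma\sum_kZ_s(i,k)^2g_k^2$. Since $u+U_s(i)\ge g_k(1+Z_s(i,k))$, the drift of $\Phi_u(U_s(i))$ is at most $\frac\gamma2\sum_kg_k\psi(Z_s(i,k))$. This gives the upper bound. By Taylor's formula and the martingale property, the middle term is at least $\frac12\av{E[(U_t-U_r)^2/(u+U_t+U_r)]}$. The lower bound follows from the Cauchy--Schwarz inequality.
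\end{proof}

Taking $f=u=1$ gives
\begin{equation}\label{cauchy}
\av{E|W_t-W_r|}^2\le3\gamma\int_r^t\bar b_s\,ds .
\end{equation}
Next take $f=2\le u$ and $r=\min\{t,(\log u)/(2\gamma)\}$. Under the hypothesis of Lemma~\ref{decay}, for $t\le\log N$,
\begin{equation}\label{orlicz}
\av{E\Phi_u(2W_t)}\le\frac{2e^{\gamma r}}u+\gamma\int_r^t\bar b_s\,ds\le h(u):=Ce^{-c(\log u)^{1/3}} .
\end{equation}

\paragraph{The threshold.}
Under the hypothesis of Lemma~\ref{decay}, letting $N\to\infty$ in (\ref{cauchy}) shows that $W_t(o)$ converges in $L^1$. Hence $\gamma_c\ge\delta$, and $\EE W_\infty=1$ for all $\gamma<\gamma_c$.

To see that $\gamma_c$ is finite, let $I_n=N^{-1}\sum_{i,k}E[Z_n(i,k)\log Z_n(i,k)]$. Superadditivity of $y\log y$ gives $nI_1\le I_n\le\av{EW_n\log W_n}$. If $\gamma<\gamma_c$, the right side is bounded for $n\le\log N$ by (\ref{orlicz}), so $\limsup I_1\le0$.

On the other hand, each off-diagonal term of $I_1$ is at least $P_1\log P_1$ by Jensen's inequality. The mean entropy of the rows of $P_1$ is at most $\log2+\av{d\log2d}$. This is Gibbs' inequality, with a discrete walk stopped at each step with probability $1/2$ as the reference law. For the diagonal terms, the constant path has a weight $V\le Z_1(i,i)$ with $EV\log V=e^{-d_i}(\gamma/2-d_i)$. Hence
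\[
I_1\ge\tfrac\gamma2\av{e^{-d}}-3-\av{d\log2d}\ge c\gamma-C ,
\]
and $\gamma_c<\infty$.

\paragraph{The tail.}
Let $\gamma<\gamma_c$. Local convergence and Fatou's lemma turn (\ref{orlicz}) into $\EE\Phi_u(2W_\infty)\le h(u)$. Since $\Phi_u(2u)\ge u$, we get $\mathbb P(W_\infty>u)\le h(u)/u$. This is the upper bound in (\ref{zipf}) for the law of $W_\infty$.

For the lower bound, consider the event that $o$ is the centre of a path labelled $-L,\dots,L$, whose interior vertices have degree two, and that the subtree beyond vertex $L$ is infinite. Its probability is at least $e^{-CL}$. Given this event, that subtree is a copy of $\T'$.

Let $W^*_t$ be the partition function from vertex $L$, restricted to paths that stay in $\T'$. It is a supermartingale whose law does not depend on $L$. It is dominated by the partition function of $\T'$, which is uniformly integrable. So $\EE W^*_\infty$ equals the probability that the walk never leaves $\T'$, and this is positive by transience. We can therefore fix $\varepsilon>0$ and $d_*$ such that $\mathbb P(W^*_\infty\ge\varepsilon,\ d_L\le d_*)\ge\varepsilon$.

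Given a large $x$, put $L=\lceil(\log x)^{1/3}\rceil$ and $y=4xe^{4L+d_*}/\varepsilon$. Suppose that $d_L\le d_*$, and apply the strong Markov property to three successive stages.

First, by Lemma~\ref{chain}, the paths confined to the chain accumulate weight $y$ with probability at least $e^{-CL}/y$.

Second, this weight moves to vertex $L$ during a further time $2L$. For $|j|<L$, paths with one jump in each of the last $L-j$ unit intervals give $P_{2L}(j,L)\ge e^{-4L-d_*}$. By (\ref{basic}) and the Paley--Zygmund inequality, the weight arriving at $L$ is at least $2x/\varepsilon$ with probability at least $e^{-2\gamma L}/4$.

Third, paths that remain in $\T'$ multiply this weight by a copy of $W^*_\infty$ built from fresh noise. Multiplying the probabilities and averaging over $\T'$ gives $\mathbb P(W_\infty>x)\ge e^{-CL}/x$, as required.

\paragraph{The body.}
Fix $r$. The second moment formula behind (\ref{basic}) gives, in $L^2$ as $\gamma\to0$,
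\[
\gamma^{-1/2}(W_r-1)\to\sum_k\int_0^rP_s(o,k)\,dB_k(s).
\]
Given $\T$, the limit is Gaussian with variance $\int_0^rP_{2s}(o,o)\,ds$, which increases to $R/2$. By (\ref{cauchy}) and Lemma~\ref{decay}, $\gamma^{-1/2}\EE|W_\infty-W_r|\to0$ as $r\to\infty$, uniformly in $\gamma\le\delta$. So $\gamma^{-1/2}(W_\infty-1)$, and with it $\gamma^{-1/2}\log W_\infty$, has the limit stated in (ii).

\paragraph{Strong noise.}
We show that $W_\infty=0$ almost surely when $\gamma>\gamma_c$, adapting an argument of \cite{cy,csz}. Let $\varphi(k)=E[W_\infty(k)]\in[0,1]$, with $\T$ fixed. Splitting paths at time $t$ gives
\begin{equation}\label{harm}
E[W_\infty\mid B(s),\,s\le t]=(Z_t\varphi)(o),\qquad P_t\varphi=\varphi .
\end{equation}

We claim that $\varphi$ is a deterministic constant. The law of $\T$ is invariant under moving the root by the walk, because the uniform law on $G$ is stationary. So $P_1$ is a contraction of $L^2(\mathbb P)$. Choose a function $f$ of a finite ball, with values in $[0,1]$, within distance $\varepsilon$ of $\varphi$ in this space. Then $P_1f$ is also within $\varepsilon$ of $\varphi$. On $G$, the inequality $\lambda e^{-2\lambda}\le1-e^{-\lambda}$ gives
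\[
\D(P_1f)/N\le\av{f(f-P_1f)}\le2\varepsilon+o(1).
\]
By (\ref{poincare}) and local convergence, the variance of $P_1f(o)$ is at most $2C_0L^2\varepsilon+Ce^{-\alpha L}$ for every $L$. Letting $\varepsilon\to0$ and then $L\to\infty$ proves the claim.

Now $t\to\infty$ in (\ref{harm}) gives $W_\infty=\varphi W_\infty$, so $\varphi\in\{0,1\}$. For $\gamma>\gamma_c$ it must be zero.

\section{Large finite networks}

It remains to connect $W_\infty$ with the stationary state. Local convergence alone is not enough, because over long times wealth could accumulate in rare regions that a typical agent does not see.

\begin{proof}[Proof of (i) and (ii)]
Let $\gamma<\gamma_c$ and $\ell=\sqrt{\log N}$. Call a quantity \emph{negligible} if it is $O(\log^{-p}N)$ for every $p$.

\emph{Step 1: for each fixed $p$, $\bar b_s$ is negligible uniformly over $\ell\le s\le t=\log^pN$.}
Let $H=\exp[(\log N)^{1/8}]$, and let $\zeta_i$ be the time at which $W(i)$ hits $H$. On $\{\zeta_i>s-\ell\}$ the numbers $y_j=Z_{s-\ell}(i,j)$ add up to at most $H$. Convexity and $\psi(Hy)\le H^2\psi(y)$ then give
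\[
\psi(Z_s(i,k))\le H\sum_jy_j\,\psi(Z_{s-\ell,s}(j,k)).
\]
Consequently $N^{-1}\sum_{i,k}E[\psi(Z_s(i,k));\zeta_i>s]\le H\bar b_\ell$. The rest of $\bar b_s$ is at most $\av{E[W_s;\zeta\le s]}\le H\av{P(\zeta\le t)}$.

The It\^o computation of Lemma~\ref{mart}, with $f=1$ and $u=H$ and stopped at $\zeta_i$, gives
\[
\Phi_H(H)\av{P(\zeta\le t)}\le\av{E\Phi_H(W_{t\wedge\zeta})}\le h(H)+\gamma tH\bar b_\ell .
\]
Here $\Phi_H(H)\ge H/3$. Both $h(H)$ and $H\bar b_\ell\le CH\exp[-c(\log N)^{1/6}]$ are negligible, which completes the step.

\emph{Step 2: $Y$ is negligible.}
Let $S$ be the whole vertex set and $t=\log^pN$ with $p\ge8$. By (\ref{var}), $Z^S_\ell=\av{W_\ell}\to1$ in probability. By (\ref{cauchy}) and Step 1, the same holds for $Z^S_t$. Lemma~\ref{growth} with $r=t_0$ now gives $Y\le C\log^{-p/2}N$.

From now on let $t=t_0+\ell$, and take $x$ stationary and independent of the noise. By time reversal, $Z_tx$ has the law of $w(t)$ started from $x$. So $x'=Z_tx/\av{Z_tx}$ has the stationary law, and by (\ref{total})
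\begin{equation}\label{stat}
E\av{|x'-Z_tx|}=E|\av{Z_tx}-1|\quad\text{is negligible.}
\end{equation}
Taking expectations and using (\ref{mix}), we see that $\av{|Ex-1|}$ is negligible as well.

\emph{Step 3: the very rich hold little wealth.}
Let $F(u)=E\av{(x-u)_+}$. For $u\ge2$ apply Lemma~\ref{mart}, conditionally on $x$, with $f=\min(x,u)$ and $r=\ell$. After averaging over $x$, its right side is at most
\[
\gamma t\Big(\sup_{\ell\le s\le t}\bar b_s+\av{|Ex-1|}\Big),
\]
which is negligible and does not depend on $u$. By (\ref{mix}), $U_\ell=\av f(1+O(1/N))W_\ell\le2W_\ell$. Also $Z_tx=U_t+Z_t(x-u)_+$. Combining these facts with (\ref{orlicz}) and (\ref{stat}), we find
\[
F(u/2)\le F(u)+CE\av{\Phi_u(U_t)}+\nu_N\le F(u)+Ch(u)+\nu'_N ,
\]
with $\nu_N,\nu'_N$ negligible and independent of $u$. Since $F(N)=0$, summing over $O(\log N)$ doublings of $u$ gives
\begin{equation}\label{ui}
F(u)\le Ce^{-c(\log u)^{1/3}}+o(1).
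\end{equation}

\emph{Step 4: the limit.}
For fixed $u$, Lemma~\ref{mart} also gives $E\av{|U_t-U_\ell|}\to0$. Moreover $E\av{|Z_tx-U_t|}=F(u)$ and $E\av{|U_\ell-W_\ell|}\le F(u)+1/N$. Letting $N\to\infty$ and then $u\to\infty$, (\ref{stat}) and (\ref{ui}) yield
\[
E\av{|x'-W_\ell|}\to0 .
\]
By (\ref{cauchy}) and Lemma~\ref{decay}, replacing $W_\ell$ by $W_r$ causes an error that vanishes as $r\to\infty$, uniformly in $N$. For fixed $r$, the empirical law of $W_r$ converges to the law of $W_r(o)$. Hence the empirical law of $x$ converges to the law $\rho$ of $W_\infty$, whose mean, tail and body were obtained in the previous section.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $i$ be a uniform vertex, and let $\xi$ be a subsequential limit in law of $x_i$. Then $E\xi\le1$. Fix $t$ and $u$. By (iv) and (\ref{total}), $(Z_tx)_i$ also converges in law to $\xi$.

The variable $y=(Z_t\min(x,u))_i$ is at most $(Z_tx)_i$ and at most $uW_t(i)$. It is bounded in $L^2$ and has mean $E\min(x_i,u)$. In a joint subsequential limit we therefore have $y\le\xi$, $y\le uW_t(o)$ and $E(\xi-y)=E(\xi-u)_+$. It follows that
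\[
E\min(\xi,1)\le E(\xi-u)_++\EE\min(uW_t,1).
\]
Let $t\to\infty$, using $W_\infty=0$, and then let $u\to\infty$. This gives $\xi=0$. Finally, the agents with $x_i\le\varepsilon$ together own a share of at most $\varepsilon$, and the others number $o(N)$.
\end{proof}

\section{Discussion}

The theorem supports the proposal of \cite{gl} that heterogeneous link density generates a mixed wealth distribution, and it adds a prediction with no adjustable parameter: on sparse octopus networks the Pareto exponent is one. The mechanism differs from the one suggested there, in which the power law comes from the dense core. Here the agents at the centres of long chains already account for a tail of the form (\ref{zipf}). Tentacles are not even needed, since a sparse random graph has a periphery of its own.

Two conclusions drawn from simulations of random graphs do not survive the limit of large $N$. The exponent does not vary with the noise below the threshold, and the relation $Y=1-\beta>0$ observed in \cite{bm} fails above it, where $Y$ still vanishes. We expect these asymptotic effects to be hard to see numerically, because the chains and stars that cause them have size $O(\log N)$. The exponents fitted in \cite{bm,gl,hur} should then be read as effective ones, valid over a limited range of wealth.

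Several questions remain open. We have not treated $\gamma=\gamma_c$, matched the two constants in (\ref{zipf}), or allowed the mean degree of the core to grow with $N$. Statement (ii) describes the body only to leading order in the noise, where a log-normal law is also close to a normal one. In particular it does not decide how abrupt the passage from the body to the tail is.

\end{document}
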